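\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\aks}{\mathcal{KS}_{\mathrm{ad}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\title{Cowling's $L^p$-integrability conjecture without leading exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of Kunze--Stein groups built from semisimple groups and groups
acting on trees, Liang showed that an irreducible unitary representation with
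one nonzero matrix coefficient in $L^p$, $2<p<\infty$, has all its coefficients
in $L^q$ for some $q<p$. We give a short proof that uses no asymptotic
expansion. A single inequality, derived from the Peter--Weyl theorem, handles
real groups, non-Archimedean groups, tree groups and their products together.
\end{abstract}

\section{Introduction}

Kunze and Stein \cite{KS} discovered that on $G=\mathrm{SL}(2,\mathbb R)$,
convolution by a function in $L^s(G)$ is bounded on $L^2(G)$ whenever
$1\le s<2$. Unimodular groups on which
$\|f*f'\|_2\le C_s\|f\|_s\|f'\|_2$ for all such $s$ are now called
\emph{Kunze--Stein groups}. Cowling proved that connected semisimple Lie groups
with finite center are among them, and proposed the following dichotomy.

\begin{conjecture}[{\cite[p.~233]{Cow}}]
For $2<p<\infty$ and an irreducible unitary representation of a Kunze--Stein
group, either every matrix coefficient is in $L^p$ or no nonzero one is.
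\end{conjecture}

Samei and Wiersma \cite{SW} proved this up to an arbitrarily small loss in the
exponent. Liang \cite{Lia} then turned the loss into a gain for the class of
groups defined below.

\begin{center}
\emph{Our aim is to prove Liang's theorem in full, without the asymptotic
theory of matrix coefficients.}
\end{center}

All groups are locally compact and second countable. We call a group
\emph{primitive} if it is compact or is one of the following:
\begin{enumerate}[label=(\roman*)]
\item a connected semisimple Lie group with finite center;
\item the group of rational points of a simply connected simple algebraic group
over a non-Archimedean local field;
\item a closed group of automorphisms of a thick, locally finite,
(semi-)homogeneous tree that is transitive on the boundary and is CCR.
\end{enumerate}
Here CCR means that $\pi(f)$ is compact for all irreducible unitary $\pi$ and
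all $f\in C_c(G)$. Primitive groups are Kunze--Stein \cite{Cow,Vec,Neb}, and
so are their finite products \cite[Lem 7.1]{Cow}.

\begin{definition}[\cite{Lia}]
The class $\aks$ consists of the groups obtained from primitive ones by finitely
many operations of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item forming a finite direct product;
\item passing to a closed subgroup of finite index, or to a group containing the
given one as such a subgroup;
\item dividing by a compact normal subgroup.
\end{enumerate}
\end{definition}

\begin{theorem}[Liang \cite{Lia}]\label{thm:main}
Suppose that $G\in\aks$, that $2<p<\infty$, and that an irreducible unitary
representation $\pi$ of $G$ has a nonzero matrix coefficient in $L^p(G)$. Then,
for some $q<p$, the space $L^q(G)$ contains every matrix coefficient of $\pi$.
\end{theorem}

\begin{remark}
The CCR condition in (iii) is automatic by the recent solution of Nebbia's
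conjecture due to Houdayer and Morando \cite{HM}. We do not use their result.
\end{remark}

The difficulty is to lower the exponent of a $K$-finite coefficient $\varphi$,
where $K$ is a suitable compact subgroup. In \cite{Lia} this is done for (i) and
(ii) by quoting the theory of leading exponents of Harish-Chandra,
Casselman--Mili\v ci\'c \cite{CM} and Silberger \cite{Sil}, and for (iii) by
developing an analogue of that theory. We argue directly. Let $\delta(g)$ be the
volume of $BgB$, where $B$ is a compact neighborhood of the identity, and let
$m(t)$ be the supremum of $|\varphi|\delta^{1/p}$ over $\{\delta\ge t\}$. The
steps are
\begin{align*}
\varphi\in L^p
&\implies m(t)\to0\\
&\implies m(Lt)\le\tfrac12m(t)\text{ for some $L>1$ and all large $t$}\\
&\implies \varphi\in L^{q_0}\text{ for some $q_0<p$}\\
&\implies \text{all coefficients are in $L^q$ for $q>\max(q_0,2)$.}
\end{align*}
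The second implication is the new one. We cut $g=xy$ along its Cartan
decomposition and insert an operator of finite rank between $\pi(x)$ and
$\pi(y)$. This changes $\varphi(g)$ very little, and turns it into a finite sum
of products of a coefficient at $x$ and a coefficient at $y$. The first factors
supply the gain.

Besides the Kunze--Stein property, the inputs are the admissibility of
irreducible representations, which \cite{Lia} also uses, and the standard
structure theory recalled in Section~\ref{sec:structure}. Since products are
treated from the start, only one short permanence argument is needed.

\subsection*{Attribution}
From \cite{Lia} we keep the plan of passing through $K$-finite vectors, the
argument of Lemma~\ref{lem:generate}, and the use of Willis's lemma for trees.
Lemma~\ref{lem:SW} and its proof are due to Samei and Wiersma, who build on
Cowling--Haagerup--Howe \cite{CHH}. Our iteration is modeled on the theorem of
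Datko and Pazy \cite{Dat,Paz} that a semigroup of operators with $p$-integrable
orbits decays exponentially. Property (G2) below is the mechanism behind the
Iwahori factorization in $p$-adic representation theory \cite{Cas}, and (G3) is a
familiar highest weight estimate, \emph{cf.} \cite{Ben}.

\section{Integrability of matrix coefficients}

For a unitary representation $(\pi,V)$ write
$c_{v,w}(g)=\inn{\pi(g)v,w}$. These functions are bounded, so membership in
$L^p$ persists when $p$ increases.

\begin{definition}
We call $\pi$ \emph{uniformly $L^p$} if $c_{v,w}\in L^p(G)$ for all $v,w\in V$.
We call it \emph{densely $L^p$} if there are dense subspaces $V_1,V_2\subset V$
such that $c_{v,w}\in L^p(G)$ for $v\in V_1$ and $w\in V_2$. It has \emph{finite
length} if it is a finite direct sum of irreducible representations.
\end{definition}

The Kunze--Stein property enters only through the next lemma, whose proof we
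include for completeness.

\begin{lemma}[{\cite[Thm 5.3]{SW}}]\label{lem:SW}
Let $G$ be a Kunze--Stein group and $2<q_0<q<\infty$. If $\pi$ has a cyclic
vector $v$ with $c_{v,v}\in L^{q_0}(G)$, then $\pi$ is uniformly $L^q$.
\end{lemma}

\begin{proof}
Primes on exponents denote conjugates. Interpolating between $L^1*L^1\subset L^1$
and $L^s*L^2\subset L^2$, where $s'=2q/q_0>2$, gives
$\|f_1*f_2\|_{q_0'}\le C\|f_1\|_{q'}\|f_2\|_{q_0'}$. Let $f\in C_c(G)$ and
$F=f^**f$. A unit vector $w$ in the span of $\pi(G)v$ has $c_{w,w}\in L^{q_0}$,
so the inequalities of Jensen and H\"older give
\[
\|\pi(f)w\|^{2n}\le\inn{\pi(F)^nw,w}\le\|F^{*n}\|_{q_0'}\|c_{w,w}\|_{q_0}
\le(C\|f\|_{q'})^{2n-1}\|f\|_{q_0'}\|c_{w,w}\|_{q_0}.
\]
Taking $2n$-th roots and letting $n\to\infty$ yields
$\|\pi(f)\|\le C\|f\|_{q'}$. By duality, every coefficient is in $L^q$.
\end{proof}

\section{Products of primitive groups}\label{sec:structure}

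In this section $G$ is a finite product of primitive groups. We write
$X\ll Y$ for $X\le CY$, and $X\asymp Y$ for $X\ll Y\ll X$. Subscripts indicate
additional parameters on which $C$ may depend.

\subsection{The Cartan decomposition}

Given a compact symmetric neighborhood $B$ of the identity $e$, put
$\delta(g)=|BgB|$, where $|\cdot|$ is Haar measure. The function $\delta$ is
bounded on compact sets and is at least $|B|$. A compact set $\Omega$ is covered
by finitely many left translates of $B$, and by finitely many right translates.
As $G$ is unimodular, $|\Omega g\Omega|\ll_\Omega\delta(g)$. Hence changing $B$
changes $\delta$ only by a bounded factor, and
\begin{equation}\label{eq:moderate}
\delta(zgz')\asymp_\Omega\delta(g)\qquad(g\in G,\ z,z'\in\Omega).
\end{equation}

Let $K$ be a compact subgroup, with Haar probability measure $dk$. A
representation is \emph{$K$-admissible} if its isotypic subspaces $V(\tau)$,
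$\tau\in\widehat K$, are finite-dimensional. A vector is \emph{$K$-finite} if it
lies in a finite sum of these subspaces. A \emph{trigonometric polynomial} on $K$
is a linear combination of coefficients of finite-dimensional representations.
By the Peter--Weyl theorem, these functions form a dense subalgebra of $C(K)$.

\begin{lemma}\label{lem:geometry}
One can choose $B$, $K$, commuting elements $a_1,\dots,a_r\in G$, numbers
$\lambda_1,\dots,\lambda_r>1$ and a trigonometric polynomial $\Delta$ on $K$ with
$\Delta(e)=1$ so that the following hold. Write
$a^n=a_1^{n_1}\cdots a_r^{n_r}$ and $A=\{a^n:n\in\mathbb Z_{\ge0}^r\}$.
\begin{enumerate}[label=\textup{(G\arabic*)},start=0]
\item Every irreducible unitary representation of $G$ is $K$-admissible.
\item $G=BAB$, and $\delta(a^n)\asymp\lambda_1^{n_1}\cdots\lambda_r^{n_r}$.
\item For each neighborhood $U$ of $e$ there is a neighborhood $W$ of $e$ such
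that $xWy\subset UxyU$ for all $x\in BA$ and $y\in AB$.
\item $\delta(xky)\gg|\Delta(k)|\,\delta(xy)$ for all $x\in BA$, $k\in K$ and
$y\in AB$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moderate} and the compactness of $B$, it is enough to check (G2) and
(G3) for $x,y\in A$. Properties (G1)--(G3) pass to products: take the products of
the $B$'s, the $K$'s and the $\Delta$'s, and the union of the generators. So does
(G0), because groups satisfying it are CCR \cite[Prop 6.E.11]{BH}, and an
irreducible representation of a product of such groups is a tensor product of
irreducible ones \cite[13.1.8]{Dix}. Thus we may assume $G$ primitive. If it is
compact, take $B=K=G$, $r=0$ and $\Delta=1$. Assume it is not.

\smallskip
\emph{\textup{(G1)} and \textup{(G2)} for semisimple groups.}
Let $S$ be a maximal split torus (in case (i), $S=\exp\mathfrak a$), with
centralizer $Z$ and simple roots $\alpha_1,\dots,\alpha_r$. Let $N$ and $\bar N$
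be the unipotent subgroups given by the positive and the negative roots. Put
\[
S^+=\{a\in S:|\alpha_i(a)|\ge1\text{ for all }i\},\qquad
\chi(a)=|\det\Ad(a)|_{\mathfrak n}|.
\]
We use three standard facts; see \cite[Ch V]{Kna} and \cite[\S I.1]{Wal}.
First, $G=\Omega S^+\Omega$ for a compact set $\Omega$. Second,
$\delta\asymp\chi$ on $S^+$. Third, multiplication maps
$\bar N\times Z\times N$ homeomorphically onto an open subset of $G$.

Choose $a_i\in S^+$ with $|\alpha_i(a_i)|>1$ and $|\alpha_j(a_i)|=1$ for $j\ne i$.
Then $S^+$ lies in the product of $A$ and a compact set, so (G1) holds with
$\lambda_i=\chi(a_i)$ and $B$ large. An element near $e$ has the form $\bar nzn$,
with the three factors near $e$ in $\bar N$, $Z$ and $N$. For $x,y\in A$,
\[
x(\bar nzn)y=(x\bar nx^{-1})z\cdot xy\cdot(y^{-1}ny).
\]
Both conjugations multiply root coordinates by scalars of absolute value at most
$1$. This proves (G2).

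\smallskip
\emph{\textup{(G1)} and \textup{(G2)} for trees.}
Each vertex stabilizer $G_o$ is transitive on every sphere about $o$
\cite[Lem 3.1.1]{BM}. Hence $G$ contains a translation $a=a_1$ of length $2$. For
$o$ on its axis, $\bigcup_{n\ge0}G_oa^nG_o$ is the type-preserving subgroup, which
has index at most $2$. Moreover $|G_oa^nG_o|/|G_o|$ is the number of vertices at
distance $2n$ from $o$. So (G1) holds with $r=1$ and
$\lambda_1=(d_0-1)(d_1-1)$, where $d_0,d_1$ are the degrees.

By Willis's lemma \cite[Lem 1]{Wil}, every neighborhood of $e$ contains a compact
open subgroup $W$ with $W=W_-W_+$, where
$W_\pm=\bigcap_{n\ge0}a^{\pm n}Wa^{\mp n}$. For $x,y\in A$ we get
$xWy=(xW_-x^{-1})\,xy\,(y^{-1}W_+y)\subset WxyW$, which is (G2).

\smallskip
\emph{\textup{(G0)} and \textup{(G3)} in cases \textup{(ii)} and \textup{(iii)}.}
Apply (G2) with $U=B$ and take a compact open subgroup $K\subset W$. By
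\eqref{eq:moderate}, (G3) holds with $\Delta=1$. Each $\tau\in\widehat K$ has
open kernel, so for (G0) it suffices that the vectors fixed by a compact open
subgroup form a finite-dimensional space. In case (ii) this is Bernstein's
theorem \cite{Ber}. In case (iii) the projection onto this space is compact by
the CCR condition.

\smallskip
\emph{\textup{(G0)} and \textup{(G3)} in case \textup{(i)}.}
Take the maximal compact subgroup $K$ with $G=KS^+K$. Then (G0) is
Harish-Chandra's theorem \cite{HC}. Let $\sigma$ be the representation of $G$ on
$\bigwedge^{\dim\mathfrak n}\mathfrak g$, with the inner product given by the
Cartan involution, and let $\xi$ be a unit vector spanning
$\bigwedge^{\dim\mathfrak n}\mathfrak n$. The operators $\sigma(k)$, $k\in K$, are
orthogonal. For $a\in S^+$, the operator $\sigma(a)$ is positive, its largest
eigenvalue is $\chi(a)$, and $\sigma(a)\xi=\chi(a)\xi$. Therefore
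$\delta(g)\asymp\|\sigma(g)\|$ on $G$. With
$\Delta(k)=\inn{\sigma(k)\xi,\xi}$ we obtain, for $x,y\in A$,
\[
\delta(xky)\gg|\inn{\sigma(xky)\xi,\xi}|=|\Delta(k)|\,\chi(xy)
\asymp|\Delta(k)|\,\delta(xy).\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-finite vectors}

Fix the data of Lemma~\ref{lem:geometry}. Let $P_\tau$ be the projection onto
$V(\tau)$; it is the integral of $\pi(k)$ against a continuous function on $K$.

\begin{lemma}\label{lem:generate}
If $(\pi,V)$ is irreducible and $v\ne0$, then every $K$-finite vector equals
$\pi(f)v$ for some $f\in C_c(G)$.
\end{lemma}

\begin{proof}
The subspace $\pi(C_c(G))v$ is dense and is stable under $P_\tau$. It therefore
contains a dense subspace of $V(\tau)$, which is all of $V(\tau)$ by (G0).
\end{proof}

\section{Proof of the main theorem}

\subsection{Lowering the exponent}

\begin{proposition}\label{prop:open}
Let $G$ be a finite product of primitive groups, $\pi$ an irreducible unitary
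representation, and $v\ne0$ a $K$-finite vector. If $\varphi=c_{v,v}$ is in
$L^p(G)$, where $1<p<\infty$, then $\varphi\in L^q(G)$ for some $q<p$.
\end{proposition}

\begin{proof}
Put $\omega=\delta^{-1/p}$ and consider the nonincreasing function
\[
m(t)=\sup\{|\varphi(g)|/\omega(g):\delta(g)\ge t\},\qquad\sup\varnothing=0.
\]
By Lemma~\ref{lem:generate}, $v=\pi(f)v$ for some $f\in C_c(G)$. Fix a compact
symmetric set $\Omega\supset B\supp f$. For $u,u'\in B$ we have
\begin{equation}\label{eq:reproduce}
\varphi(ugu')=\int_\Omega\int_\Omega
\overline{f(uz)}\,f(u'^{-1}z')\,\varphi(z^{-1}gz')\,dz\,dz'.
\end{equation}

\emph{Step 1: $m$ is bounded and tends to $0$.}
The function $F(g)=\int_\Omega\int_\Omega|\varphi(z^{-1}gz')|\,dz\,dz'$ is in
$L^p$ by Minkowski's inequality. If $g'\in BgB$, then $g\in Bg'B$, and
\eqref{eq:reproduce} gives $|\varphi(g)|\ll F(g')$. Integrating over $g'$,
\[
\delta(g)|\varphi(g)|^p\ll\int_{BgB}F^p.
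\]
The right side is bounded and tends to $0$ as $g$ leaves every compact set.

\smallskip
\emph{Step 2: an operator of finite rank.}
Let $\eta>0$. By \eqref{eq:reproduce} and the uniform continuity of $f$, there is
a neighborhood $U\subset B$ of $e$ such that
\begin{equation}\label{eq:continuity}
|\varphi(g')-\varphi(g)|\le\eta\sup_{\Omega g\Omega}|\varphi|
\qquad(g\in G,\ g'\in UgU).
\end{equation}
Let $W$ be given by (G2). Choose $\beta\in C(K)$, nonnegative and of integral $1$,
with support in $W\cap\{\Delta\ne0\}$. Approximate the continuous function
$\beta/\Delta$ uniformly by a trigonometric polynomial, and multiply by $\Delta$.
This gives a trigonometric polynomial $h$ with
\begin{equation}\label{eq:h}
|\beta-h|\le\eta\,|\Delta|\quad\text{on }K.
\end{equation}
The operator $\int_Kh(k)\pi(k)\,dk$ preserves each $V(\tau)$ and vanishes on all
but finitely many of them. By (G0) it is a finite sum
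$\sum_j\inn{\,\cdot\,,w_j}v_j$ with $v_j,w_j$ being $K$-finite. So, for any
factorization $g=xy$,
\begin{equation}\label{eq:key}
\begin{split}
\varphi(g)={}&\int_K\beta(k)\bigl(\varphi(g)-\varphi(xky)\bigr)\,dk
+\int_K(\beta-h)(k)\,\varphi(xky)\,dk\\
&+\sum_jc_{v_j,v}(x)\,c_{v,w_j}(y).
\end{split}
\end{equation}
By Lemma~\ref{lem:generate} there are $f_j,f_j'\in C_c(G)$, depending only on
$\eta$, such that
\begin{equation}\label{eq:factors}
c_{v_j,v}(x)=\int_Gf_j(z)\varphi(xz)\,dz,\qquad
c_{v,w_j}(y)=\int_Gf_j'(z)\varphi(zy)\,dz.
\end{equation}

\emph{Step 3: there is $L>1$ with $m(Lt)\le\frac12m(t)$ for all large $t$.}
Let $R$ be a positive integer. If $\delta(g)$ is large in terms of $R$, then by
(G1) we have $g\in Ba^nB$ with $n_i\ge R$ for some $i$. Hence
\[
g=xy,\qquad x\in Ba_i^R,\qquad y\in AB.
\]
Here $x$ stays in a compact set depending only on $R$. By \eqref{eq:moderate},
there is therefore $L=L(\eta,R)>1$ such that $\delta\ge\delta(g)/L$ on each of the
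sets
\[
\Omega g\Omega,\qquad xKy=(xKx^{-1})g,\qquad(\supp f_j')y=(\supp f_j')x^{-1}g.
\]
On these sets $|\varphi|\le M\omega$, where $M=m(\delta(g)/L)$. We now bound the
three terms of \eqref{eq:key}. Constants without a subscript are independent of
$\eta$, $R$ and $g$.
\begin{itemize}
\item If $\beta(k)\ne0$, then $xky\in UgU$ by (G2). By \eqref{eq:continuity} and
\eqref{eq:moderate}, the first term is $\ll\eta M\omega(g)$.
\item The second integrand vanishes where $\Delta$ does. Elsewhere, \eqref{eq:h}
and (G3) bound it by
\[
\eta|\Delta(k)|\,M\omega(xky)\ll\eta|\Delta(k)|^{1-1/p}M\omega(g)\ll\eta M\omega(g).
\]
\item We have $\delta(x)\asymp\lambda_i^R$. So \eqref{eq:factors},
\eqref{eq:moderate} and Step~1 give $c_{v_j,v}(x)/\omega(x)\to0$ as $R\to\infty$
with $\eta$ fixed, uniformly in $x$. Likewise
$|c_{v,w_j}(y)|\ll_\eta M\omega(y)$. Since $\omega(x)\omega(y)\asymp\omega(g)$ by
(G1), the third term is at most $\theta(\eta,R)M\omega(g)$, where
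$\theta(\eta,R)\to0$ as $R\to\infty$.
\end{itemize}
Altogether $|\varphi(g)|\le(C\eta+\theta(\eta,R))M\omega(g)$. Choose first $\eta$
and then $R$ so that $C\eta+\theta(\eta,R)\le\frac12$. For large $t$ and
$\delta(g)\ge Lt$, we get $|\varphi(g)|/\omega(g)\le\frac12M\le\frac12m(t)$, as
claimed.

\smallskip
\emph{Step 4: summation.}
Iterating Step~3 gives $m(t)\ll t^{-\varepsilon}$ with
$\varepsilon=\log2/\log L>0$. Thus $|\varphi|\ll\delta^{-1/p-\varepsilon}$. Take
$q<p$ with $\gamma=q(1/p+\varepsilon)-1>0$. By (G1) and \eqref{eq:moderate},
\[
\int_G|\varphi|^q\le\sum_n\delta(a^n)\sup_{Ba^nB}|\varphi|^q
\ll\sum_n(\lambda_1^{n_1}\cdots\lambda_r^{n_r})^{-\gamma}<\infty.\qedhere
\]
\end{proof}

\subsection{End of the proof}

Fix $p\in(2,\infty)$. We prove that every $G\in\aks$ has the following property:
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
\text{every densely $L^p$ unitary representation of finite length}\\
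\text{is uniformly $L^q$ for some $q<p$.}
\end{gathered}
\end{equation}
This implies Theorem~\ref{thm:main}. Indeed, if $\pi$ is irreducible and
$0\ne c_{v,w}\in L^p$, the spans of $\pi(G)v$ and $\pi(G)w$ show that $\pi$ is
densely $L^p$.

\begin{proof}[Proof of \eqref{eq:star} for finite products of primitive groups]
Let $(\pi,V)$ be as in \eqref{eq:star}, with dense subspaces $V_1,V_2$. In each
irreducible summand choose a nonzero vector $v$ lying in some $V(\tau)$. This
space is finite-dimensional by (G0), so $P_\tau V_1=P_\tau V_2=V(\tau)$. Write
$v=P_\tau v_1=P_\tau v_2$ with $v_i\in V_i$. Then $c_{v,v}$ is an integral of
two-sided $K$-translates of $c_{v_1,v_2}$ against a bounded function, so it lies
in $L^p$. By Proposition~\ref{prop:open}, it lies in $L^{q_0}$ for some
$q_0\in(2,p)$. By Lemma~\ref{lem:SW}, the summand is uniformly $L^q$ for all
$q>q_0$. There are finitely many summands, so one $q<p$ serves for all.
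\end{proof}

\subsubsection*{Permanence}

An operation of kind (b) or (c) on one factor of a product is an operation of the
same kind on the product. Hence every group in $\aks$ arises from a finite product
of primitive groups through (b) and (c) alone.

\begin{proof}[Proof that \textup{(b)} and \textup{(c)} preserve \eqref{eq:star}]
For (c), pull representations back along the quotient map. This changes neither
their length nor the integrability of their coefficients.

For (b), let $H<G$ be closed of finite index, hence open. We recall why
restriction and induction preserve finite length. If $\pi$ is irreducible and
$P\ne0$ is a projection commuting with $\pi(H)$, then
$\sum_{g\in G/H}\pi(g)P\pi(g)^{-1}$ is a scalar at least $1$. This scalar is
additive in $P$ and equals $[G:H]$ for $P=1$, so $\pi|_H$ has length at most
$[G:H]$. Next, if $\rho$ is a representation of $H$ of finite length, then the
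restriction of $\Ind_H^G\rho$ to the normal core $H_0$ of $H$ is a finite sum of
conjugates of $\rho|_{H_0}$. It has finite length, and hence so does
$\Ind_H^G\rho$.

Suppose that $H$ satisfies \eqref{eq:star}, and let $\pi$ be a densely $L^p$
representation of $G$ of finite length. Then $\pi|_H$ has the same two properties,
so it is uniformly $L^q$ for some $q<p$. As
$c_{v,w}(gz)=c_{v,\pi(g)^{-1}w}(z)$ for $z\in H$, each coefficient of $\pi$ is
$L^q$ on each of the finitely many cosets $gH$.

Suppose that $G$ satisfies \eqref{eq:star}, and let $(\rho,V)$ be a densely $L^p$
representation of $H$ of finite length. The space of $\Ind_H^G\rho$ is the
orthogonal sum of the translates of $V$, and the coefficient of two vectors of $V$
is their coefficient for $\rho$, extended by zero. The spans of the $G$-translates
of $V_1$ and $V_2$ therefore show that $\Ind_H^G\rho$ is densely $L^p$. So it is
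uniformly $L^q$ for some $q<p$, and restricting to $H$ gives the same for $\rho$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
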